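\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\oHom}{\overline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Det}[2]{{}^{#1}[\longrightarrow #2\rangle}

\begin{document}
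\title[The unrestricted Auslander bijections]
{The unrestricted Auslander bijections and maximal partial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G70, 16G10, 18E10}
\keywords{Auslander bijection, determined morphism, universal extension, almost split sequence}

\begin{abstract}
Chen's bijection triangle classifies the right determined epimorphisms in a Hom-finite abelian category with Auslander-Reiten duality. We extend it to all right determined morphisms, and to abelian categories without a base ring or a duality. In Chen's setting, we prove the unrestricted Auslander bijection when the category is noetherian, has enough injectives, or is hereditary. We also show that it fails in general, even for categories of global dimension two that are artinian or have enough projectives.
\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite{Aus} proposed to classify the morphisms ending at a given object by testing them against a second object. The resulting correspondences between morphisms and submodules were named the Auslander bijections by Ringel \cite{Rin2}.

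We first fix the setting. Let $\A$ be a skeletally small abelian category, and let $C$ and $Y$ be objects. Put $\Gamma(C)={\rm End}(C)$, and write $\Sub\Hom(C,Y)$ for the poset of submodules of the right $\Gamma(C)$-module $\Hom(C,Y)$. Each morphism $\alpha\colon X\to Y$ gives the submodule
$$\eta(\alpha)=\im \Hom(C,\alpha).$$
One calls $\alpha$ \emph{right $C$-determined} if every $t\colon T\to Y$ with $\eta(t)\subseteq\eta(\alpha)$ factors through $\alpha$. We order these morphisms by factorization, and identify two of them if they factor through each other. This gives a poset $\Det{C}{Y}$ and an embedding of posets
$$\eta\colon \Det{C}{Y}\longrightarrow \Sub\Hom(C,Y).$$
If it is surjective, the \emph{Auslander bijection} at $Y$ relative to $C$ is said to hold. It does hold for finitely generated modules over an artin algebra \cite{Aus,ARS}, and in dualizing varieties \cite{Kr1}. It also holds in a locally finitely presented category if $C$ is finitely presented \cite{Kr2}, but there $X$ need not be finitely presented even if $Y$ is.

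Let $\PP(C,Y)$ consist of the morphisms $C\to Y$ that factor through all epimorphisms onto $Y$, and put $\uHom(C,Y)=\Hom(C,Y)/\PP(C,Y)$. Suppose that $\A$ is Hom-finite over a commutative artinian ring and has Auslander-Reiten duality, with translation $\tau$. Chen \cite[Theorem 4.6]{Ch} constructed a commutative triangle of bijections between the classes of right $C$-determined \emph{epimorphisms} onto $Y$, the submodules of $\uHom(C,Y)$, and the submodules of $\Ext^1(Y,\tau C)$. The first two are related by the \emph{restricted} Auslander bijection. The triangle has since been carried over to exact \cite{JL,Ji}, extriangulated \cite{ZTH} and $n$-exangulated categories \cite{HHZ}. These versions retain two restrictions. They treat only deflations, hence only submodules containing $\PP(C,Y)$, and they use a duality over a commutative artinian ring. Our first result removes both.

We call $(K,C)$ an \emph{Auslander-Reiten pair} if
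$$K=K_1\oplus\cdots\oplus K_n \quad\mbox{and}\quad C=C_1\oplus\cdots\oplus C_n\oplus P,$$
where $P$ is projective and there are almost split sequences $0\to K_i\to E_i\to C_i\to 0$. In Chen's setting every object $C$ belongs to such a pair, with $K=\tau C$.

For a subobject $U\subseteq Y$ we regard $\Hom(C,U)$ as a submodule of $\Hom(C,Y)$. The \emph{support} of a submodule $H\subseteq\Hom(C,Y)$ is the largest subobject $U\subseteq Y$ with $\PP(C,U)\subseteq H$, if there is a largest one. The submodules having a support form a poset $\Sub^{\rm s}\Hom(C,Y)$.

A \emph{partial extension} of $Y$ by $K$ is a pair $(U,L)$, where $U\subseteq Y$ is a subobject and $L\subseteq\Ext^1(U,K)$ is a finitely generated $\Gamma(K)$-submodule. We put
$$\gamma(U,L)=L^\perp=\{f\in\Hom(C,U)\mid \zeta.f=0 \mbox{ for all }\zeta\in L\},$$
where $\zeta.f$ is the pullback of $\zeta$ along $f$. The \emph{$C$-maximal} partial extensions form a poset $\Max_C(Y,K)$; see Definition \ref{defn:max}. If $\A$ is Hom-finite and $P=0$, they are just the pairs $(U,L)$ such that $L$ cannot be extended to a larger subobject of $Y$. Finally, for $\alpha\colon X\to Y$ with image $U$, we put $\delta(\alpha)=(U,L)$, where $L$ is the kernel of $\Ext^1(U,K)\to\Ext^1(X,K)$.

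\begin{thmA}
Let $(K,C)$ be an Auslander-Reiten pair in an abelian category. Let $Y$ be an object such that $\uHom(C,U)$ has finite length over $\Gamma(C)$ for each subobject $U\subseteq Y$. Then we have a commutative triangle of isomorphisms of posets
\[\xymatrix @R=1.5pc @C=0.8pc{
& \Sub^{\rm s}\Hom(C,Y) \\
\Det{C}{Y} \ar[ru]^{\eta} \ar[rr]^{\delta} && \Max_C(Y,K). \ar[lu]_{\gamma}
}\]
A submodule $H$ with support $U$ corresponds to the composite $X\to U\subseteq Y$, where $X\to U$ is the universal extension attached to the annihilator of $H$ in $\Ext^1(U,K)$. If $Y$ is noetherian, then every submodule has a support, and the Auslander bijection at $Y$ relative to $C$ holds.
\end{thmA}

Chen's triangle is the part $U=Y$, in the Hom-finite case. The length hypothesis is optimal: if the description in Theorem A is valid for all $Y$, then each $\uHom(C,Y)$ has finite length; see Proposition \ref{prop:nec}.

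One would like to know whether the word ``restricted'' can simply be deleted from Chen's result. The answer is yes for three large classes of categories, and no in general.

\begin{thmB}
Let $\A$ be a Hom-finite abelian category with Auslander-Reiten duality. The Auslander bijection at $Y$ holds relative to every object $C$ in each of the following cases:
\begin{enumerate}
\item $Y$ is noetherian;
\item $\A$ has enough injectives;
\item $\A$ is hereditary.
\end{enumerate}
Over any field, there are Hom-finite abelian categories with Auslander-Reiten duality in which the Auslander bijection fails. One of them is artinian, one has enough projectives, and both have global dimension two. In a third one, it fails for a projective object $C=Y$.
\end{thmB}

Thus neither (1) nor (2) may be replaced by its dual, and the bound on the global dimension in (3) is sharp. The introduction of \cite{Ch} mentions categories with Serre duality as a case of failure. There, however, $\PP=0$ and $\eta$ is surjective. What fails is the separate property that every morphism is determined by some object \cite[Theorem 3.4 and Remark 3.5]{ChL}.

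Several of our tools have antecedents. Universal extensions and the map $\delta$ for epimorphisms are taken from \cite{Ch}. The support is modelled on the classical proof for artin algebras, which reduces to epimorphisms by passing to a submodule of $Y$; see \cite[XI.3]{ARS} and \cite[Section 10]{Rin2}. For artin algebras, Ringel \cite[Section 4]{Rin1} describes the projective summands of a minimal determiner by the possibility of enlarging the image while keeping the kernel. Our Proposition \ref{prop:max} is a form of this criterion that needs neither simple objects nor projective covers. If the bounded derived category has Serre duality, case (3) of Theorem B can also be deduced from \cite{Kr1}.

In Section 2 we replace the Auslander-Reiten duality by an annihilator correspondence. Theorem A is proved in Section 3; see Theorem \ref{thm:tri}. The positive part of Theorem B is proved in Section 4, and the counterexamples are given in Section 5.

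\section{Almost split sequences and annihilators}

In this section we treat epimorphisms. We show that $L\mapsto L^\perp$ is a bijection under a length hypothesis, and that this hypothesis is necessary.

In Sections 2 and 3, $\A$ is any skeletally small abelian category and $(K,C)$ is an Auslander-Reiten pair, with almost split sequences
$$\epsilon_i\colon 0\longrightarrow K_i\longrightarrow E_i\stackrel{p_i}\longrightarrow C_i\longrightarrow 0.$$
So $\epsilon_i$ does not split, every non-retraction ending at $C_i$ factors through $p_i$, and every non-section starting at $K_i$ factors through $K_i\to E_i$. The rings $\Gamma(K_i)$ and $\Gamma(C_i)$ are local. We write $\add K$ for the direct summands of finite direct sums of copies of $K$.

For an extension $\xi$, its pushout along $u$ is denoted by $u.\xi$ and its pullback along $t$ by $\xi.t$. Its restriction to a subobject $U$ is $\xi|_U$. An epimorphism $\pi\colon X\to U$ has a class $\xi_\pi\in\Ext^1(U,\Ker\pi)$. For $t\colon T\to U$ and $\zeta\in\Ext^1(U,Z)$, the long exact sequences give
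\begin{align}
t \mbox{ factors through }\pi &\iff \xi_\pi.t=0, \label{equ:1}\\
\zeta.\pi=0 &\iff \zeta=u.\xi_\pi \mbox{ for some } u\colon\Ker\pi\to Z. \label{equ:2}
\end{align}
In particular, $f\in\PP(C,U)$ if and only if $\Ext^1(f,-)=0$. Consider the $\Gamma(K)$-module
$$L(\pi)=\{\zeta\in\Ext^1(U,K)\mid \zeta.\pi=0\}=\{u.\xi_\pi\mid u\colon\Ker\pi\to K\}.$$

The first lemma is essentially contained in \cite[Section 2]{Ch}.

\begin{lem}\label{lem:semi}
Let $U$ be an object.
\begin{enumerate}
\item Let $\pi\colon X\to U$ be an epimorphism with $\Ker\pi\in\add K$. Then $L(\pi)$ is finitely generated, and $t\colon T\to U$ factors through $\pi$ if and only if $\zeta.t=0$ for all $\zeta\in L(\pi)$.
\item For each finitely generated submodule $L\subseteq\Ext^1(U,K)$ there is an epimorphism $\pi_L$ onto $U$ with $\Ker\pi_L\in\add K$ and $L(\pi_L)=L$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write the identity of $\Ker\pi$ as a finite sum $\sum_j y_jx_j$ with $x_j\colon\Ker\pi\to K$ and $y_j\colon K\to\Ker\pi$. Then
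\begin{align}\label{equ:3}
\xi_\pi=\sum_j y_j.\zeta_j, \quad\mbox{where } \zeta_j=x_j.\xi_\pi\in L(\pi).
\end{align}
Hence the $\zeta_j$ generate $L(\pi)$, and the second assertion follows from (\ref{equ:1}). For (2), choose generators $\zeta_1,\dots,\zeta_m$ of $L$, and take the extension in $\Ext^1(U,K^m)$ having these components.
\end{proof}

The ring $\Gamma(K)$ is semiperfect, so $L$ has a projective cover. By \cite[Proposition 3.5]{Ch}, one may therefore choose $\pi_L$ right minimal. The corresponding exact sequence is the \emph{universal $L$-extension}. Our proofs do not depend on this choice.

The next property of almost split sequences is standard; compare \cite[Section 3]{LZ}.

\begin{lem}\label{lem:ass}
Let $T$ and $Z$ be objects.
\begin{enumerate}
\item If $0\neq\zeta\in\Ext^1(C_i,Z)$, then $u.\zeta=\epsilon_i$ for some $u\colon Z\to K_i$.
\item If $0\neq\zeta\in\Ext^1(T,K_i)$, then $\zeta.\phi=\epsilon_i$ for some $\phi\colon C_i\to T$.
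\end{enumerate}
\end{lem}

\begin{proof}
In (1), write $\zeta=\xi_\pi$. Since $\pi$ is not a retraction, it factors through $p_i$. So $\epsilon_i.\pi=0$, and (\ref{equ:2}) applies. Statement (2) is dual.
\end{proof}

Part (2) of the following lemma is known in the Hom-finite case; see \cite[Lemma 2]{Rin1}, \cite[Proposition 4.5]{Ch} and \cite{JL}.

\begin{lem}\label{lem:perp}
Let $\pi\colon X\to U$ be an epimorphism.
\begin{enumerate}
\item We have $\eta(\pi)=L(\pi)^\perp$.
\item If $\Ker\pi\in\add K$, then $\pi$ is right $C$-determined.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inclusion ``$\subseteq$'' is clear. Let $f\colon C\to U$ lie outside $\eta(\pi)$. Then $\xi_\pi.f\neq 0$. As $P$ is projective, the restriction of $\xi_\pi.f$ to some $C_i$ is nonzero. Lemma \ref{lem:ass}(1) gives $u\colon\Ker\pi\to K_i\subseteq K$ with $(u.\xi_\pi).f\neq0$. Hence $f\notin L(\pi)^\perp$.

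(2) Suppose that $t\colon T\to U$ does not factor through $\pi$. By Lemma \ref{lem:semi}(1), we have $u.\xi_\pi.t\neq0$ for some $i$ and some $u\colon\Ker\pi\to K_i$. Lemma \ref{lem:ass}(2) gives $\phi\colon C_i\to T$ with $\xi_\pi.(t\phi)\neq0$. Since $C_i$ is a direct summand of $C$, we get $\eta(t)\not\subseteq\eta(\pi)$.
\end{proof}

The following result is our substitute for the Auslander-Reiten duality.

\begin{prop}\label{prop:ann}
Assume that $\uHom(C,U)$ has finite length over $\Gamma(C)$.
\begin{enumerate}
\item There is an epimorphism $\pi_0\colon X_0\to U$ with $\eta(\pi_0)=\PP(C,U)$.
\item The map $L\mapsto L^\perp$ is an anti-isomorphism from the poset of all $\Gamma(K)$-submodules of $\Ext^1(U,K)$ to the poset of submodules of $\Hom(C,U)$ containing $\PP(C,U)$. In particular, $\Ext^1(U,K)$ has finite length over $\Gamma(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\pi$ and $\pi'$ be epimorphisms onto $U$. The epimorphism $\pi''$ given by $(\xi_\pi,\xi_{\pi'})\in\Ext^1(U,\Ker\pi\oplus\Ker\pi')$ satisfies $\eta(\pi'')=\eta(\pi)\cap\eta(\pi')$. So the submodules $\eta(\pi)$ are closed under finite intersections. Their intersection is $\PP(C,U)$, and by the length hypothesis it is one of them.

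(2) We first consider only finitely generated submodules $L$. By Lemma \ref{lem:perp}, $\pi_L$ is right $C$-determined and $\eta(\pi_L)=L^\perp$. If $L^\perp\subseteq L'^\perp$, then $\pi_L$ factors through $\pi_{L'}$, and thus $L'=L(\pi_{L'})\subseteq L(\pi_L)=L$. The converse implication is trivial.

Let $H$ be a submodule containing $\PP(C,U)$. Choose $h\colon C^m\to U$ whose components lie in $H$ and generate it modulo $\PP(C,U)$. The epimorphism $\pi=(\pi_0,h)\colon X_0\oplus C^m\to U$ satisfies $\eta(\pi)=H$. By Lemma \ref{lem:perp}(1), $H$ is the intersection of the $L^\perp$, where $L$ runs over the finitely generated submodules of $L(\pi)$. By the length hypothesis, $H=L^\perp$ for one such $L$.

We have obtained an anti-isomorphism defined on the finitely generated submodules of $\Ext^1(U,K)$. So these satisfy the ascending chain condition, which forces every submodule to be finitely generated.
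\end{proof}

The length hypothesis is needed already for epimorphisms.

\begin{prop}\label{prop:nec}
The following statements are equivalent:
\begin{enumerate}
\item $\uHom(C,U)$ has finite length over $\Gamma(C)$ for every object $U$;
\item for every object $U$ and every submodule $H\subseteq\Hom(C,U)$ containing $\PP(C,U)$, there is an epimorphism $\pi$ onto $U$ with $\Ker\pi\in\add K$ and $\eta(\pi)=H$.
\end{enumerate}
\end{prop}

\begin{proof}
For ``$(1)\Rightarrow(2)$'', write $H=L^\perp$ by Proposition \ref{prop:ann} and take $\pi_L$.

Assume (2). The map $f\mapsto\xi_\pi.f$ embeds $\Hom(C,U)/H$ into $\Ext^1(C,\Ker\pi)$, and hence into a finite direct sum of the $\Gamma(C)$-modules $\Ext^1(C,K_i)$. By Lemma \ref{lem:ass}(2), every nonzero submodule of $\Ext^1(C,K_i)$ contains the pullback of $\epsilon_i$ along the projection $C\to C_i$. So $\Ext^1(C,K_i)$ has a simple essential socle. It follows that all factor modules of $\uHom(C,U)$ are finitely cogenerated, that is, $\uHom(C,U)$ is artinian \cite[\S10]{AF}. For $U=C$, this says that the ring $\uHom(C,C)$ is right artinian. An artinian right module over such a ring has finite length \cite[\S15]{AF}, which proves (1).
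\end{proof}

\begin{rem}
Besides biadditivity and the realization of extensions, the proofs in this section use only the two long exact sequences and the fact that $(\pi_0,h)$ is an epimorphism. These are available for deflations in any extriangulated category \cite[Section 3]{NP}. So the results of this section, which give the restricted triangle without a base ring, hold there with the same proofs. We will not use this.
\end{rem}

\section{Maximal partial extensions and a bijection triangle}

In this section we pass from epimorphisms to arbitrary morphisms, and prove Theorem A. We fix an object $Y$.

\begin{lem}\label{lem:supp}
Assume that $\uHom(C,U)$ has finite length for each subobject $U\subseteq Y$, and let $H\subseteq\Hom(C,Y)$ be a submodule. Then $\PP(C,U)\subseteq H$ if and only if $U$ is the image of a morphism $t\colon T\to Y$ with $\eta(t)\subseteq H$. Moreover, if $Y$ is noetherian, then $H$ has a support.
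\end{lem}

\begin{proof}
If $U=\im t$, then $\PP(C,U)\subseteq\eta(t)$. The converse follows from Proposition \ref{prop:ann}(1). For $(t,t')\colon T\oplus T'\to Y$ we have $\eta(t,t')=\eta(t)+\eta(t')$. Hence the subobjects in question, which include $0$, are closed under finite sums. If $Y$ is noetherian, there is a maximal one, and it is the largest.
\end{proof}

We order the partial extensions of $Y$ by $K$ as follows:
$$(U,L)\leq(U',L')\quad\mbox{if}\quad U\subseteq U' \mbox{ and } L'|_U\subseteq L.$$
An object $Z$ is \emph{$C$-null} if there is an epimorphism $s\colon T\to Z$ with $\Hom(C,s)=0$.

\begin{defn}\label{defn:max}
Let $(U,L)$ be a partial extension, and let $U\subseteq U'\subseteq Y$. We say that $L$ \emph{extends} to $U'$ if it lies in the image of the restriction map $\Ext^1(U',K)\to\Ext^1(U,K)$. We call $(U,L)$ \emph{$C$-maximal} if there is no $U'\supsetneq U$ such that $L$ extends to $U'$ and $U'/U$ is $C$-null.
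\end{defn}

The condition is simpler under a mild hypothesis, which holds whenever $\A$ is Hom-finite.

\begin{lem}\label{lem:simple}
Assume that the radical of $\Gamma(C_1\oplus\cdots\oplus C_n)$ is nilpotent. Then $(U,L)$ is $C$-maximal if and only if there is no $U'\supsetneq U$ such that $L$ extends to $U'$ and $\Hom(P,U'/U)=0$.
\end{lem}

\begin{proof}
A $C$-null object $Z$ satisfies $\Hom(P,Z)=0$. If $L$ extends to $U'$, then it extends to each subobject between $U$ and $U'$. So it suffices to show that a nonzero object $Z$ with $\Hom(P,Z)=0$ has a nonzero $C$-null subobject.

If $\Hom(C,Z)=0$, take $Z$ itself. Otherwise, by nilpotency, there is a nonzero $g\colon C_i\to Z$ with $gr=0$ for all $j$ and all non-isomorphisms $r\colon C_j\to C_i$. No morphism $C_j\to C_i$ factoring through $p_i$ is an isomorphism. Hence $\Hom(C,gp_i)=0$, and $\im g=\im(gp_i)$ is $C$-null.
\end{proof}

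Let $\alpha\colon X\to Y$ have image $U$, and let $\pi\colon X\to U$ be the induced epimorphism. Then $\eta(\alpha)=\eta(\pi)$ and $\delta(\alpha)=(U,L(\pi))$. The following criterion requires no finiteness.

\begin{prop}\label{prop:max}
Assume that $\Ker\alpha\in\add K$. Then $\alpha$ is right $C$-determined if and only if $\delta(\alpha)$ is $C$-maximal.
\end{prop}

\begin{proof}
Put $L=L(\pi)$ and $H=\eta(\alpha)$. By (\ref{equ:3}) and the definition of $L(\pi)$, the module $L$ extends to $U'$ if and only if
\begin{align}\label{equ:4}
\xi_\pi=\xi'|_U\quad\mbox{for some }\xi'\in\Ext^1(U',\Ker\alpha).
\end{align}

For the ``only if'' part, assume (\ref{equ:4}), and let $s\colon T\to U'/U$ be an epimorphism with $\Hom(C,s)=0$. Let $\pi'\colon X'\to U'$ be the epimorphism in $\xi'$. Let $v\colon T'\to X'$ be the pullback of $s$ along $X'\to U'\to U'/U$. Then $t=\pi'v\colon T'\to U'$ is an epimorphism. For any $\phi\colon C\to T'$, the composite of $t\phi$ with $U'\to U'/U$ factors through $s$, and so vanishes. Thus $t\phi$ comes from a morphism $f\colon C\to U$, and
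$$\xi_\pi.f=\xi'.(\pi'v\phi)=0.$$
By (\ref{equ:1}) we have $f\in H$. So $\eta(t)\subseteq H$, where $t$ is viewed as a morphism to $Y$. Since $\alpha$ is right $C$-determined, $t$ factors through $\alpha$. Hence $U'=\im t\subseteq U$.

For the ``if'' part, let $t\colon T\to Y$ satisfy $\eta(t)\subseteq H$. Put $U'=U+\im t$, and let $\beta\colon X\oplus T\to U'$ be the epimorphism induced by $(\alpha,t)$. Then $\eta(\beta)=H\subseteq\Hom(C,U)$. So the composite $X\oplus T\to U'\to U'/U$ shows that $U'/U$ is $C$-null.

Let $\beta_U$ be the pullback of $\beta$ along the inclusion $U\subseteq U'$. We have $\eta(\beta_U)\subseteq H=\eta(\pi)$, and so $\beta_U$ factors through $\pi$ by Lemma \ref{lem:perp}(2). By (\ref{equ:1}) and (\ref{equ:2}), there is a morphism $u$ with
$$\xi_\pi=u.\xi_{\beta_U}=(u.\xi_\beta)|_U.$$
Thus $L$ extends to $U'$, and the $C$-maximality gives $U'=U$. Then $\beta=\beta_U$ factors through $\pi$. In particular, $t$ factors through $\alpha$.
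\end{proof}

We now assemble the triangle. Together with Lemma \ref{lem:supp}, the next result proves Theorem A.

\begin{thm}\label{thm:tri}
Let $(K,C)$ be an Auslander-Reiten pair, and let $Y$ be an object.
\begin{enumerate}
\item The classes in $\Det{C}{Y}$ that have a representative with kernel in $\add K$ form a poset which is isomorphic, via $\delta$, to $\Max_C(Y,K)$. On this poset we have $\eta=\gamma\circ\delta$.
\item Assume that $\uHom(C,U)$ has finite length for each subobject $U\subseteq Y$. Then every class in $\Det{C}{Y}$ has such a representative, and the image of $\eta$ is $\Sub^{\rm s}\Hom(C,Y)$. If $H$ has support $U$ and annihilator $L$ in $\Ext^1(U,K)$, then $\eta^{-1}(H)$ is the class of the composite of $\pi_L$ with the inclusion $U\subseteq Y$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\alpha$ and $\alpha'$ be morphisms to $Y$ with kernels in $\add K$. Put $\delta(\alpha)=(U,L)$ and $\delta(\alpha')=(U',L')$, and let $\pi$ be the epimorphism induced by $\alpha$. By Lemma \ref{lem:semi}(1), these two pairs are partial extensions, and $\alpha$ factors through $\alpha'$ if and only if $U\subseteq U'$ and $(\zeta|_U).\pi=0$ for all $\zeta\in L'$. This means exactly that $\delta(\alpha)\leq\delta(\alpha')$. By Lemma \ref{lem:semi}(2), every partial extension has the form $\delta(\alpha)$ for such an $\alpha$. The isomorphism now follows from Proposition \ref{prop:max}, and the identity $\eta=\gamma\circ\delta$ is Lemma \ref{lem:perp}(1).

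(2) Let $\alpha$ be right $C$-determined. Each $t$ with $\eta(t)\subseteq\eta(\alpha)$ satisfies $\im t\subseteq\im\alpha$. By Lemma \ref{lem:supp}, $\im\alpha$ is the support of $\eta(\alpha)$.

Conversely, let $H$ have support $U$. By Lemma \ref{lem:supp}, each $t\colon T\to Y$ with $\eta(t)\subseteq H$ has its image in $U$. This applies to the elements of $H$ themselves, so that
$$\PP(C,U)\subseteq H\subseteq\Hom(C,U).$$
By Proposition \ref{prop:ann}, we have $H=L^\perp$ for a unique submodule $L\subseteq\Ext^1(U,K)$. It is finitely generated, and by uniqueness it is the full annihilator of $H$. Let $\alpha_H$ be the composite of $\pi_L$ with $U\subseteq Y$. Then $\eta(\alpha_H)=H$. Any $t$ with $\eta(t)\subseteq H$ maps into $U$, and then factors through $\pi_L$ by Lemma \ref{lem:perp}(2). So $\alpha_H$ is right $C$-determined. Since $\eta$ is injective on $\Det{C}{Y}$, every class is represented by some $\alpha_H$.
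\end{proof}

\begin{exm}
(1) Take the finitely generated modules over $\Lambda=k[x]/(x^2)$, with $k$ a field. Let $C=K=k$ and $Y=\Lambda$. Since $\uHom(C,Y)=0$, the restricted bijection sees only the identity of $Y$. There are two $C$-maximal partial extensions, namely $(\Lambda,0)$ and $(x\Lambda,\Ext^1(x\Lambda,k))$. The second one corresponds to $H=0$ and to the multiplication by $x$.

(2) The category of finitely generated abelian groups is noetherian, but is not Hom-finite over any artinian ring. The usual sequences $0\to\mathbb{Z}/p^m\to\mathbb{Z}/p^{m-1}\oplus\mathbb{Z}/p^{m+1}\to\mathbb{Z}/p^m\to0$ are almost split, and the groups $\uHom(C,U)$ are finite. So Theorem A applies to all $C$ and $Y$.
\end{exm}

\section{The Auslander bijections in Hom-finite categories}

In this section we prove the three positive cases of Theorem B. The first two do not need the full strength of the Auslander-Reiten duality.

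Let $k$ be a commutative artinian ring with Matlis duality $D$, and let $\A$ be a Hom-finite $k$-linear abelian category. It is a Krull-Schmidt category. Let $\mathcal{I}$ be the ideal of morphisms $f$ with $\Ext^1(-,f)=0$. Put $\underline{\A}=\A/\PP$ and $\overline{\A}=\A/\mathcal{I}$. An \emph{Auslander-Reiten duality} consists of an equivalence $\tau\colon\underline{\A}\to\overline{\A}$ and natural isomorphisms
$$D\Ext^1(X,Y)\simeq\oHom(Y,\tau X).$$
We use the following theorem; see \cite[Theorem 1.1]{LZ} and \cite[Theorem 3.6]{INP}. Such a duality exists if and only if all $\Ext^1$ groups are finitely generated over $k$, each indecomposable non-projective object ends an almost split sequence, and each indecomposable non-injective object starts one. In particular, the condition is self-dual.

As in \cite{ChL}, we say that $\alpha$ \emph{represents} a submodule $H\subseteq\Hom(C,Y)$ if it is right $C$-determined and $\eta(\alpha)=H$. Equivalently, the morphisms factoring through $\alpha$ are exactly those $t$ with $\eta(t)\subseteq H$. The following facts are well known.

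\begin{lem}\label{lem:pb}
\begin{enumerate}
\item A pullback of a right $C$-determined morphism is right $C$-determined.
\item If $X_1\to Y$ and $X_2\to Y$ represent $H_1$ and $H_2$, then $X_1\times_YX_2\to Y$ represents $H_1\cap H_2$.
\item If the Auslander bijection at $Y$ holds relative to $C'$ and to $C''$, then it holds relative to $C'\oplus C''$.
\end{enumerate}
\end{lem}

\begin{proof}
A morphism $t$ factors through the pullback of $\alpha$ along $g$ if and only if $gt$ factors through $\alpha$. A morphism to $Y$ factors through $X_1\times_YX_2$ if and only if it factors through both $X_1$ and $X_2$. This gives (1) and (2). A submodule of $\Hom(C'\oplus C'',Y)$ has the form $H'\oplus H''$ for submodules $H'\subseteq\Hom(C',Y)$ and $H''\subseteq\Hom(C'',Y)$. It is represented by the fibre product of the morphisms representing $H'$ and $H''$.
\end{proof}

For a noetherian object $Y$ we can compute $\Det{C}{Y}$ with no hypothesis on $C$. The equality below uses the standard analysis of minimal determiners; compare \cite[XI.2]{ARS} and \cite{Zhu}.

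\begin{prop}\label{prop:noeth}
Let $Y$ be noetherian and let $C=\bigoplus_j B_j$ with each $B_j$ indecomposable. Let $C'$ be the sum of those $B_j$ that are projective or end an almost split sequence. Then
$$\Det{C}{Y}=\Det{C'}{Y}\simeq\Sub\Hom(C',Y).$$
\end{prop}

\begin{proof}
The isomorphism follows from Theorem A. A right $C'$-determined morphism is clearly right $C$-determined. Conversely, let $\alpha$ be right $C$-determined, and suppose that $t\colon T\to Y$ does not factor through $\alpha$. The radical of $\Gamma(C)$ is nilpotent. So there is $\phi\colon B_j\to T$ such that $t\phi$ does not factor through $\alpha$, while $t\phi r$ does for all $l$ and all non-isomorphisms $r\colon B_l\to B_j$.

Let $\beta$ be the pullback of $\alpha$ along $t\phi$. It is right $C$-determined and is not a retraction. Every non-retraction $v$ ending at $B_j$ satisfies $\eta(v)\subseteq\eta(\beta)$, and hence factors through $\beta$. Thus $\beta$ is right almost split. If $B_j$ is not projective, then $\beta$ is an epimorphism, and its right minimal version defines an almost split sequence \cite[II.4]{Aus}. In either case $B_j$ is a summand of $C'$. Hence $\alpha$ is right $C'$-determined.
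\end{proof}

Recall that the proper subobjects of an indecomposable projective object are closed under finite sums, because its endomorphism ring is local. Dually, the nonzero subobjects of an indecomposable injective object are closed under finite intersections.

\begin{prop}\label{prop:inj}
Assume that $\A$ has enough injectives, and that each indecomposable non-projective object ends an almost split sequence. Then the Auslander bijection holds for all $C$ and $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pb}(3) we may assume that $C$ is indecomposable. Injective envelopes exist, since $\A$ is Krull-Schmidt.

\emph{Step 1. Each indecomposable projective object $P$ has a simple quotient.} We may assume that there is a subobject $0\neq V\subsetneq P$. The proper subobjects of $B=P/V$ are closed under finite sums, so $B$ is indecomposable. It is not projective. Let $\epsilon\in\Ext^1(B,A)$ be an almost split sequence, and choose an exact sequence $0\to A\to I\to N\to0$ with $I$ injective.

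For a proper subobject $W\subsetneq B$ we have $\epsilon|_W=0$, so $\epsilon$ comes from $\Ext^1(B/W,A)$. This group is a quotient of $\Hom(B/W,N)$. Hence the $k$-submodules $\Hom(B/W,N)$ of $\Hom(B,N)$ are nonzero. They form a downward directed family, and so contain a common nonzero element $g$. The kernel of $g$ contains all proper subobjects of $B$. Thus $\im g$ is simple.

\emph{Step 2. There are a right $C$-determined morphism $d\colon I^0\to I^1$ between injective objects and a morphism $s\colon C\to I^1$ such that $s$ does not factor through $d$, while $sr$ does for each non-retraction $r$ ending at $C$.}

If $C$ is projective, let $S$ be its simple quotient and $I^1$ the injective envelope of $S$. Take $I^0=0$ and $s\colon C\to S\subseteq I^1$. The image of any nonzero $t\colon T\to I^1$ contains $S$, so $s\in\eta(t)$. Hence $d$ is right $C$-determined. A non-retraction $r$ is not an epimorphism, and thus $sr=0$.

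If $C$ is not projective, let $\epsilon\in\Ext^1(C,K)$ be an almost split sequence. Choose an exact sequence $0\to K\to I^0\stackrel{\pi}\to N\to0$ with $I^0$ injective, and an injective envelope $N\subseteq I^1$. Let $d$ be the composite $I^0\to N\subseteq I^1$. Suppose that $\xi_\pi$ is the restriction of an extension $0\to K\to X'\to U'\to0$ with $N\subseteq U'\subseteq I^1$. Then $K\subseteq I^0\subseteq X'$, and $I^0$ is a direct summand of $X'$. So $N$ is a direct summand of $U'$, and $U'=N$ because $N$ is essential. By (\ref{equ:4}) and Proposition \ref{prop:max}, $d$ is right $C$-determined. As $I^0$ is injective, there is $s\colon C\to N$ with $\xi_\pi.s=\epsilon$. Viewed as a morphism to $I^1$, it has the required properties by (\ref{equ:1}).

\emph{Step 3. Each submodule $H\subseteq\Hom(C,Y)$ is represented.} Choose $h\colon C^m\to Y$ with $\eta(h)=H$, and let $f\in\Hom(C,Y)$ lie outside $H$. Let $Z$ be the kernel of $(f,h)\colon C\oplus C^m\to Y$. Its first component $r\colon Z\to C$ is not a retraction, since $f\notin H$. So $sr=dw$ for some $w\colon Z\to I^0$. Extend $w$ to $(w_1,w_2)\colon C\oplus C^m\to I^0$. Then $(s-dw_1,-dw_2)$ vanishes on $Z$. As $I^1$ is injective, there is $g\colon Y\to I^1$ with
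$$gf=s-dw_1\quad\mbox{and}\quad gh=-dw_2.$$
Thus $gh$ factors through $d$, and $gf$ does not. By Lemma \ref{lem:pb}(1), the pullback of $d$ along $g$ represents a submodule containing $H$ but not $f$. Since $\Hom(C,Y)$ has finite length, $H$ is a finite intersection of represented submodules. We conclude by Lemma \ref{lem:pb}(2).
\end{proof}

For the rest of this section, $\A$ has Auslander-Reiten duality and is \emph{hereditary}, that is, $\Ext^2=0$. Then $\Ext^1(j,-)$ is surjective for each monomorphism $j$, and subobjects of projective objects are projective.

\begin{lem}\label{lem:her}
\begin{enumerate}
\item If $C$ is indecomposable and not projective, then $\PP(C,-)=0$.
\item If $Y$ has no nonzero injective summand, then $\mathcal{I}(-,Y)=0$, and the Auslander bijection at $Y$ holds relative to every object.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $f\in\PP(C,Y)$ as $f=jq$ with $q$ an epimorphism and $j$ a monomorphism. Since $\Ext^1(j,-)$ is surjective, we have $\Ext^1(q,-)=0$. Let $p\colon E\to C$ be the epimorphism in an almost split sequence. Then $q$ factors through the epimorphism $qp$, say $q=qpv$. Here $pv$ lies in the radical of $\Gamma(C)$, so $q=0$.

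(2) The first assertion follows from the dual of (1). The notion of a representing morphism makes sense in any additive category. By Theorem \ref{thm:tri}, for any objects $C$ and $U$, a submodule $H\supseteq\PP(C,U)$ is represented by an epimorphism $\pi$. A morphism factors through $\pi$ in $\A$ if and only if it does so in $\underline{\A}$. Hence $\pi$ represents $H/\PP(C,U)$ in $\underline{\A}$. So all Auslander bijections hold in $\underline{\A}$, and therefore in the equivalent category $\overline{\A}$. Since $\oHom(-,Y)=\Hom(-,Y)$, the second assertion follows.
\end{proof}

\begin{lem}\label{lem:soc}
Each indecomposable injective object $I$ has a simple subobject.
\end{lem}

\begin{proof}
Let $Y$ be indecomposable and not injective. By Lemma \ref{lem:her}(2), some morphism represents the radical of $\Gamma(Y)$; this morphism is right almost split. Dually, if $I$ is not projective, there is a left almost split morphism $u\colon I\to X$. It is not a monomorphism, since $I$ is injective. For each nonzero $V\subseteq I$, the projection $I\to I/V$ factors through $u$, so that $\Ker u\subseteq V$. Hence $\Ker u$ is simple.

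Now let $I$ be projective, and suppose that it has no simple subobject. Choose $0\neq V\subsetneq I$. Then $V$ is indecomposable, projective and not injective. A nonzero endomorphism of $V$ has a projective image, and hence is a monomorphism. As the radical of $\Gamma(V)$ is nilpotent, it is zero.

Let $(u_j)\colon V\to\bigoplus_jB_j$ be the monomorphism in an almost split sequence, with each $B_j$ indecomposable. There is a nonzero subobject $T'\subseteq V$ contained in all the nonzero kernels $\Ker u_j$. Choose $0\neq T\subsetneq T'$. The projection $q\colon V\to V/T$ is not a section, so $q=\sum_jw_ju_j$ for some $w_j\colon B_j\to V/T$.

If $u_j$ is a monomorphism, the inclusion $V\subseteq I$ extends to a nonzero morphism $B_j\to I$. Its image is projective, and hence so is $B_j$. Then $w_j=qv_j$ for some $v_j\colon B_j\to V$. Since $u_j$ is not a section, $v_ju_j$ lies in the radical of $\Gamma(V)$, and thus $w_ju_j=0$. All the remaining $u_j$ vanish on $T'$. So $q$ vanishes on $T'$, a contradiction.
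\end{proof}

\begin{prop}\label{prop:her}
Let $\A$ be hereditary with Auslander-Reiten duality. Then the Auslander bijection holds for all $C$ and $Y$.
\end{prop}

\begin{proof}
We may assume that $C$ is indecomposable, and we have to show that each submodule $H\subseteq\Hom(C,Y)$ has a support. If $C$ is not projective, the support is $Y$ by Lemma \ref{lem:her}(1). So let $C=P$ be projective.

Let $\mathcal{S}$ be the Serre subcategory of objects $U$ with $\Hom(P,U)=0$. We claim that each object $Z$ has a largest subobject $Z^\circ$ in $\mathcal{S}$. Granting this, choose $h\colon P^m\to Y$ with $\eta(h)=H$, and put $V=\im h$. Then $\Hom(P,V)=H$. A subobject $U\subseteq Y$ satisfies $\PP(P,U)=\Hom(P,U)\subseteq H$ if and only if $(U+V)/V\in\mathcal{S}$. So the preimage of $(Y/V)^\circ$ is the support of $H$.

The claim passes to finite direct sums. If $Z$ has no nonzero injective summand, then the zero submodule of $\Hom(P,Z)$ has a support by Lemma \ref{lem:her}(2) and Theorem \ref{thm:tri}. This support is $Z^\circ$. It remains to treat an indecomposable injective object $I$, and we may assume that there is a nonzero morphism $P\to I$.

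By Lemma \ref{lem:soc}, $I$ has a simple subobject $T$, which then lies in every nonzero subobject. Let $P'\subseteq P$ be the preimage of $T$. It maps onto $T$. Let $W$ be obtained from $\tau(P/P')$ by deleting the injective summands. By Lemma \ref{lem:her}(2), we have isomorphisms
$$\Hom(U,W)\simeq D\Ext^1(P/P',U)\simeq D\Hom(P',U),$$
which are natural in $U\in\mathcal{S}$.

Let $U$ be a nonzero subobject of $I$ in $\mathcal{S}$. The restriction $\Hom(U,W)\to\Hom(T,W)$ is dual to the nonzero map $\Hom(P',T)\to\Hom(P',U)$. So some morphism $U\to W$ is nonzero on $T$. It is a monomorphism, and its image lies in $W^\circ$. Therefore the inclusion $U\subseteq I$ extends to a morphism $W^\circ\to I$. Choose $e\colon(W^\circ)^l\to I$ whose components generate the $k$-module $\Hom(W^\circ,I)$. Then $\im e$ belongs to $\mathcal{S}$ and contains every such $U$. Hence $I^\circ=\im e$.
\end{proof}

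\section{Failure of the Auslander bijection}

In this section we construct the three counterexamples in Theorem B. Here $k$ is a field. Each category is a union of module categories, so that its almost split sequences can be computed over finite dimensional algebras.

\begin{lem}\label{lem:union}
Let the $k$-linear abelian category $\A$ be an ascending union of full subcategories $\A_n$ closed under kernels, cokernels and extensions. Assume that $\A_n$ is equivalent to the category of finite dimensional modules over a finite dimensional algebra $\Lambda_n$, with Auslander-Reiten translations $\tau_n^{\pm1}$. Assume that for each indecomposable object $M$, the isomorphism classes of $\tau_nM$ and $\tau_n^{-1}M$ are constant for large $n$. Then $\A$ is Hom-finite and has Auslander-Reiten duality. If all $\Lambda_n$ have global dimension at most two, then so does $\A$.
\end{lem}

\begin{proof}
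The groups $\Hom$ and $\Ext^1$ are computed in some $\A_n$, and so are finite dimensional. If $\tau_nM=0$ for large $n$, then $M$ is projective in $\A$. Otherwise, fix a large $n$. For $m\geq n$, the almost split sequence of $\A_m$ ending at $M$ has its end terms in $\A_n$. So it lies in $\A_n$, and is almost split there. By uniqueness, it does not depend on $m$. Hence it is almost split in $\A$. The dual argument applies to $\tau_n^{-1}$, and the duality follows from the theorem recalled in Section 4. For the last assertion, note that each Yoneda $3$-extension lies in some $\A_n$.
\end{proof}

A \emph{representation} of a poset $\Omega$ is a covariant functor $M$ from $\Omega$ to finite dimensional vector spaces. The \emph{thin} representation on a convex subset has value $k$ on this subset, identity maps inside it, and value $0$ elsewhere. We write $[x,y]$ for the thin representation on the interval from $x$ to $y$. For a vertex $x$ of $\Lambda_n$, let $P(x)$ and $I(x)$ be the indecomposable projective and injective modules. Recall that $\tau_nM$ is the kernel of the map obtained from a minimal projective presentation of $M$ by applying the Nakayama functor, which sends $P(x)$ to $I(x)$. In each example, $\A$ is the union of the $\A_n$ for $n\geq2$, and the closure conditions in Lemma \ref{lem:union} follow from the five lemma.

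\begin{exm}\label{exm:proj}
Let $\Omega$ be the chain
$$a_0<a_1<a_2<\cdots<c<\cdots<b_2<b_1<b_0.$$
Let $\A_n$ consist of the representations $M$ such that $M(c)\to M(b_0)$ is zero, and both $M(a_m)\to M(c)$ and $M(c)\to M(b_m)$ are invertible for $m\geq n$. Then $\Lambda_n$ is the Nakayama algebra with quiver
$$a_0\to\cdots\to a_{n-1}\to c\to b_{n-1}\to\cdots\to b_0,$$
in which the path from $c$ to $b_0$ is zero. The simple module at $c$ has projective dimension two, and the others have projective dimension at most one.

The indecomposable objects of $\A$ are the $[x,y]$ with $x,y\neq c$ that do not contain both $c$ and $b_0$. Write $x^+$ and $x^-$ for the immediate successor and predecessor of $x$. If $y^+$ exists and $[x,y^+]$ lies in $\A$, then for large $n$ the presentation $P(y^+)\to P(x)$ gives $\tau_n[x,y]=[x^+,y^+]$. Otherwise $[x,y]$ is projective. Dually, $\tau_n^{-1}[x,y]=[x^-,y^-]$ for large $n$ if $x^-$ exists and $[x^-,y]$ lies in $\A$, and otherwise $[x,y]$ is injective.

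By Lemma \ref{lem:union}, $\A$ has Auslander-Reiten duality. It has enough projectives, since $[x,y]$ is a quotient of the projective object $[x,b_1]$ if $x<c$, and of $[x,b_0]$ if $x>c$.
\end{exm}

\begin{exm}\label{exm:art}
Let $\Omega$ be the union of the two chains
$$c<a_0<a_1<a_2<\cdots\quad\mbox{and}\quad c<\cdots<b_2<b_1<b_0,$$
where each $a_i$ is incomparable with each $b_j$. Let $\A_n$ consist of the representations $M$ such that $M(c)\to M(b_0)$ is zero, and such that $M(a_m)=0$ and $M(c)\to M(b_m)$ is invertible for $m\geq n$. Then $\Lambda_n$ has the quiver
$$a_{n-1}\leftarrow\cdots\leftarrow a_0\leftarrow c\to b_{n-1}\to\cdots\to b_0,$$
in which the path from $c$ to $b_0$ is zero. As before, its global dimension is two.

Since the quiver is of type $\mathbb{A}$, the indecomposable objects of $\A$ are the intervals $[a_i,a_j]$ and $[b_i,b_j]$, and the thin representations $M(i,j)$ on the subsets
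$$\{x\mid c\leq x\leq b_i\}\cup\{a_m\mid m<j\},\qquad i\geq1,\ j\geq0.$$
The objects $[b_i,b_0]$ are projective. For the others we have the following table, where $n$ is large.
\[\begin{array}{l|l|l}
M & \mbox{minimal presentation} & \tau_nM\\ \hline
{[a_i,a_j]} & P(a_{j+1})\to P(a_i) & [a_{i+1},a_{j+1}]\\
{[b_i,b_j]},\ j\geq1 & P(b_{j-1})\to P(b_i) & [b_{i-1},b_{j-1}]\\
M(i,j),\ i\geq2 & P(b_{i-1})\oplus P(a_j)\to P(c) & M(i-1,j+1)\\
M(1,j) & P(a_j)\to P(c) & [a_0,a_j]
\end{array}\]
The only indecomposable objects missing from the last column are the injective objects $M(i,0)=I(b_i)$. By Lemma \ref{lem:union}, $\A$ has Auslander-Reiten duality.

The object $M(i,j)$ is generated at $c$. So a proper subobject vanishes at $c$, hence at almost all $b_m$, and it has finite length. It follows that every object of $\A$ is artinian.
\end{exm}

\begin{prop}\label{prop:fail}
Let $\A$ be as in Example \ref{exm:proj} or \ref{exm:art}. Let $C=[b_1,b_1]$, and let $Y$ be the thin representation on $\{x\mid x\leq b_1\}$. Then no morphism represents the zero submodule of $\Hom(C,Y)$. Moreover, $\A$ has global dimension two.
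\end{prop}

\begin{proof}
For any object $X$, we identify $\Hom(C,X)$ with the kernel of $X(b_1)\to X(b_0)$. Suppose that $\alpha\colon X\to Y$ represents $0$. Choose $n$ with $X\in\A_n$. There is a morphism $t\colon[b_n,b_0]\to Y$ with image $[b_n,b_1]$. Since $\Hom(C,[b_n,b_0])=0$, it factors through $\alpha$. Hence $\alpha$ is nonzero at $b_n$.

The maps $X(c)\to X(b_n)$ and $Y(c)\to Y(b_n)$ are invertible, so there is $v\in X(c)$ with $\alpha(v)\neq0$. Let $v_1$ be the image of $v$ in $X(b_1)$. Then $\alpha(v_1)\neq0$, because $Y(c)\to Y(b_1)$ is invertible. On the other hand, $v_1$ maps to zero in $X(b_0)$. So $v_1$ defines a morphism $C\to X$ whose composite with $\alpha$ is nonzero. This contradicts $\eta(\alpha)=0$.

The global dimension is at most two by Lemma \ref{lem:union}, and it is at least two by Proposition \ref{prop:her}.
\end{proof}

The opposite of the category in Example \ref{exm:art} is noetherian, so all Auslander bijections hold in it. Thus, unlike the Auslander-Reiten duality, their validity is not a self-dual property.

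The last example shows that the Auslander-Reiten duality does not even provide right almost split morphisms ending at projective objects. It completes the proof of Theorem B.

\begin{exm}
Let $\Omega$ consist of a least element $c$, a greatest element $d$, and two mutually incomparable copies $\mathbb{Z}$ and $\mathbb{Z}'$ of the integers. Let $\A_n$ consist of the representations $M$ such that, on both copies, $M(c)\to M(m)$ is invertible for $m\leq-n$ and $M(m)\to M(d)$ is invertible for $m\geq n$. Then $\Lambda_n$ is given by two parallel paths from $c$ to $d$, subject to the commutativity relation.

Let $P$ be the thin representation on $\Omega$. We have $\Hom(P,M)=M(c)$ and $\Hom(M,P)=DM(d)$. So $P$ is projective and injective, $\Gamma(P)=k$, and $P$ is a direct summand of each $M$ for which $M(c)\to M(d)$ is nonzero. The other indecomposable $\Lambda_n$-modules are therefore modules over the string algebra in which both paths are zero. Indecomposable modules over a string algebra are string or band modules \cite{BR}. Here no string passes through both $c$ and $d$, and there are no bands. Hence the indecomposable objects of $\A$ other than $P$ are the finite intervals $[i,j]$ in either copy, and the thin representations
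$$Q(i,j)\mbox{ on }\{x\mid x\leq i\mbox{ or }x\leq j'\},\qquad R(i,j)\mbox{ on }\{x\mid x\geq i\mbox{ or }x\geq j'\}.$$
For large $n$, their minimal presentations are, respectively,
$$P(j+1)\to P(i),\quad P(i+1)\oplus P((j+1)')\to P(c),\quad P(d)\to P(i)\oplus P(j').$$
In all three cases, $\tau_n$ replaces $(i,j)$ by $(i+1,j+1)$. By Lemma \ref{lem:union}, $\A$ has Auslander-Reiten duality.

The nonzero proper subobjects of $P$ are exactly the $R(i,j)$, and $\Hom(P,R(i,j))=0$. There is no largest one among them. So the zero submodule of $\Hom(P,P)$ has no support. By Theorem \ref{thm:tri}, the Auslander bijection at $P$ relative to $P$ fails. Equivalently, no right almost split morphism ends at $P$.
\end{exm}

\end{document}
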